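\documentclass[a4paper,11pt]{amsart}
\usepackage[a4paper,hmargin=2.4cm,vmargin=2.5cm]{geometry}
\usepackage[square]{natbib}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\V}{\mathsf{V}}
\newcommand{\two}{\mathsf{2}}
\newcommand{\PMod}{\Phi\text{-}\mathsf{Mod}}
\newcommand{\PRel}{\Phi\text{-}\mathsf{Rel}}
\newcommand{\PDTop}{\Phi\text{-}\mathsf{DTop}_{\sup}}
\newcommand{\PDApp}{\Phi\text{-}\mathsf{DApp}_{\sup}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\eps}{\varepsilon}
\newcommand{\yon}{\mathsf{y}}
\newcommand{\frx}{\mathfrak{x}}
\newcommand{\fry}{\mathfrak{y}}
\newcommand{\frz}{\mathfrak{z}}
\newcommand{\frp}{\mathfrak{p}}
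\newcommand{\frw}{\mathfrak{w}}
\newcommand{\frX}{\mathfrak{X}}
\newcommand{\relto}{\nrightarrow}
\newcommand{\kto}{\rightharpoonup}
\newcommand{\modto}{\rightsquigarrow}
\DeclareMathOperator{\kar}{kar}

\begin{document}

\title{Duality for distributive spaces by cancellation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
D.~Hofmann proved that, for a saturated class $\Phi$ of modules between topological or approach spaces, the category of $\Phi$-distributive T$_0$-spaces and $\Phi$-colimit preserving maps is dually equivalent to the idempotent splitting completion of the category of $\Phi$-modules. We give a short direct proof of this theorem in full generality. Any set of modules carries a largest convergence compatible with evaluation, and by its very definition this convergence allows evaluation to be cancelled from inequalities. We show that this cancellation law already yields the duality. The presheaf monad, its algebras and the Rosebrugh--Wood theorem on split algebras are not needed.
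\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

Our starting point is a triviality about ordered sets. On any set of down-sets, inclusion is the largest relation $c$ such that $x\in A$ and $A\,c\,B$ imply $x\in B$. Hence, to show that a relation lies below inclusion, one may first compose it with membership. This note shows that the same remark, with convergence in place of inclusion, is enough to prove the main theorem of \citep{Hof13a} (Theorem~9.8 in the preprint of September 2010). That theorem asserts the equivalences
\[
\kar(\PMod)^\op\simeq\PDTop
\qquad\text{and}\qquad
\kar(\PMod)^\op\simeq\PDApp
\]
for topological and for approach spaces respectively. On the left stands the idempotent splitting completion of a category of spaces and convergence relations, and on the right the category of $\Phi$-distributive T$_0$-spaces and $\Phi$-cocontinuous maps. Its model is the description of constructively completely distributive lattices by idempotent relations in \citep{RW94}.

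The known proof has four stages. First, the presheaf space is obtained as an exponential of a dual space, and a Yoneda theorem computes its convergence \citep{CH09a,Hof11}. Secondly, its subspaces $\Phi X$ are made into a monad of Kock--Z\"oberlein type, whose algebras and homomorphisms are identified with the $\Phi$-cocomplete T$_0$-spaces and $\Phi$-cocontinuous maps \citep{CH09b}; by \citep{Koc95}, the split algebras are then the distributive spaces. Thirdly, $\PMod^\op$ is identified with the Kleisli category. Finally, one applies the theorem of \citep{RW04} that the split algebras form the idempotent splitting completion of the Kleisli category. The later treatments known to us, \citep{Hof13b} and \citep{HS17}, also pass through the monad.

Here two lemmas replace these four stages. In Section~\ref{SecModules} we \emph{define} the convergence on a set of modules in such a way that evaluation can be cancelled, and we read off its universal property and its colimits. In Section~\ref{SecDuality} we check that the hom-functor $\kar(\PMod)(-,1)$ is the desired equivalence. Each step there amounts to composing with evaluation and cancelling it again. The only imported facts are the elementary rules for relations and modules listed in Section~\ref{SecSetting}, which are needed to state the theorem in the first place. In Section~\ref{SecDual} we verify that our definitions agree with those of \citep{Hof13a}, and Section~\ref{SecCons} records two consequences.

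Several ingredients have a history. The functor $S$ of Section~\ref{SecDuality}, the formulas for its adjoints and the idempotent attached to a distributive space appear in \citep{Hof13a}, where they describe the equivalence after its existence has been proved. They go back to \citep{RW94}; for the enriched setting see \citep{Stu07} and \citep{HW11}. The cancellation law says that evaluation is dense. For spaces this is a consequence of the Yoneda theorem of \citep{Hof11}, and the idea of treating density as part of the definition of presheaves comes from formal category theory \citep{SW78,Kou24,AM26}. The description of colimits of presheaves as composites is taken from \citep{Stu10}. Our contribution is the short path from the definitions to the theorem.

Three conventions should be kept in mind.
\begin{enumerate}
\item Topological and approach spaces are treated together. A \emph{map} is a continuous map or a contraction, as opposed to a mere \emph{function}.
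\item The symbols $\le$, $\bigvee$ and $\bigwedge$ on $[0,\infty]$ refer to the reverse of the natural order.
\item As in \citep{Hof13a}, points are ordered by the dual of the specialisation order, and spaces are T$_0$ only where we say so.
\end{enumerate}

\section{Spaces, modules and colimits}\label{SecSetting}

Let $(\V,\otimes,k)$ be either $(\two,\wedge,1)$ or $([0,\infty],+,0)$, and define $\hom$ by $u\otimes v\le w\iff v\le\hom(u,w)$. A \emph{relation} $r:X\relto Y$ is a function $X\times Y\to\V$. Relations are ordered pointwise and composed by $s\cdot r(x,z)=\bigvee_y r(x,y)\otimes s(y,z)$. We write $r^\circ$ for the converse of $r$ and identify a function with its graph. For the ultrafilter monad $(U,e,m)$, the formula
\[
Ur(\frx,\fry)=\bigwedge_{A\in\frx,\,B\in\fry}\ \bigvee_{x\in A,\,y\in B}r(x,y)
\]
extends $U$ to a monotone functor on relations. This functor commutes with converses and satisfies $m_Y\cdot UUr=Ur\cdot m_X$ and $e_Y\cdot r\le Ur\cdot e_X$ \citep{Bar70,CH03,Hof07}.

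A \emph{$U$-relation} $\varphi:X\kto Y$ is a relation $UX\relto Y$. Given also $\psi:Y\kto Z$, one puts
\[
\widetilde\varphi=U\varphi\cdot m_X^\circ:UX\relto UY
\qquad\text{and}\qquad
\psi\circ\varphi=\psi\cdot\widetilde\varphi:X\kto Z.
\]
This \emph{Kleisli composition} is monotone and associative, and $\varphi\circ e_X^\circ=\varphi\le e_Y^\circ\circ\varphi$. We call $\varphi(-,y):X\kto 1$ the \emph{column} of $\varphi$ at $y$. Note that the column of $\psi\circ\varphi$ at $z$ is $\psi(-,z)\circ\varphi$.

A \emph{space} $X=(X,a)$ is a set with a $U$-relation $a:X\kto X$ such that $e_X^\circ\le a$ and $a\circ a\le a$. A \emph{map} $f:(X,a)\to(Y,b)$ is a function with $a(\frx,x)\le b(Uf(\frx),f(x))$ for all $\frx$ and $x$. For $\V=\two$ these are the topological spaces and continuous maps \citep{Bar70}, and for $\V=[0,\infty]$ the approach spaces and contractions \citep{CH03}. We regard points as maps out of the space $1=(1,e_1^\circ)$.

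A \emph{module} $\varphi:(X,a)\modto(Y,b)$ is a $U$-relation with $\varphi\circ a\le\varphi$ and $b\circ\varphi\le\varphi$; the reverse inequalities always hold. Spaces and modules form an ordered category, whose identity $1_X$ on $X$ is $a$. A map $f:(X,a)\to(Y,b)$ gives modules $f_*=b\cdot Uf:X\modto Y$ and $f^*=f^\circ\cdot b:Y\modto X$. Identity maps give identity modules, and
\begin{gather*}
(g\cdot f)_*=g_*\circ f_*,\qquad (g\cdot f)^*=f^*\circ g^*,\qquad f^*\circ\varphi=f^\circ\cdot\varphi,\\
1_X\le f^*\circ f_*,\qquad f_*\circ f^*\le 1_Y
\end{gather*}
for all maps $g:Y\to Z$ and modules $\varphi:Z\modto Y$ (see \citep[Section~1]{Hof11}). In particular, the column of $\varphi$ at $y$ is the module $y^*\circ\varphi$. The last two inequalities say that $f_*\dashv f^*$.

Maps, and in particular points, are ordered by $f\le g\iff f^*\le g^*$. This order is pointwise, and a space is T$_0$ when the order on its points is anti-symmetric. A map $f$ into a T$_0$-space is thus determined by $f^*$, and hence also by $f_*$. We write $f\dashv g$ if $1\le g\cdot f$ and $f\cdot g\le 1$. In this case $g^*\dashv f^*$, and so $f_*=g^*$ by uniqueness of adjoints.

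From now on we fix a subcategory $\PMod$ of the category of modules, whose morphisms we call \emph{$\Phi$-modules}. As in \citep{Hof13a}, we assume that
\begin{itemize}
\item $f^*$ is a $\Phi$-module for every map $f$, and
\item a module is a $\Phi$-module if and only if all its columns are.
\end{itemize}
The objects of $\kar(\PMod)$ are the pairs $(X,\theta)$ where $\theta:X\modto X$ is a $\Phi$-module with $\theta\circ\theta=\theta$. A morphism $(X',\theta')\to(X,\theta)$ is a $\Phi$-module $\varphi:X'\modto X$ with $\theta\circ\varphi=\varphi=\varphi\circ\theta'$, and the identity on $(X,\theta)$ is $\theta$.

A map $g:A\to L$ is a \emph{colimit} of a map $d:D\to L$ \emph{weighted} by a module $\psi:D\modto A$ if
\[
\chi\le g_*\iff\chi\circ\psi\le d_*
\qquad\text{for all modules }\chi:A\modto L.
\]
Colimits in a T$_0$-space are unique. A map $f:L\to L'$ is \emph{$\Phi$-cocontinuous} if, whenever $g$ is a colimit of $d$ weighted by a $\Phi$-module $\psi$, the map $f\cdot g$ is a colimit of $f\cdot d$ weighted by $\psi$. Isomorphisms of spaces clearly have this property.

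\section{Making modules converge}\label{SecModules}

Let $X=(X,a)$ be a space and let $S$ be any set of modules $X\modto 1$. We define \emph{evaluation} $\eps:X\kto S$ and a $U$-relation $c:S\kto S$ by
\[
\eps(\frx,\psi)=\psi(\frx)
\qquad\text{and}\qquad
c(\frp,\psi)=\bigwedge_{\frx\in UX}\hom\bigl(\widetilde\eps(\frx,\frp),\psi(\frx)\bigr).
\]

\begin{lemma}\label{LemCancel}
$S=(S,c)$ is a T$_0$-space whose points are ordered as modules, and $\eps:X\modto S$ is a module. Moreover, the following hold for every space $A$.
\begin{enumerate}
\item[(a)] The assignment $f\mapsto f^*\circ\eps$ is a bijection from the maps $A\to S$ to the modules $X\modto A$ with all columns in $S$. The column of $f^*\circ\eps$ at $z$ is $f(z)$.
\item[(b)] \textup{(Cancellation.)} For all maps $f:A\to S$ and all modules $\chi:S\modto A$ and $\chi':A\modto S$,
\[
\chi\le f^*\iff\chi\circ\eps\le f^*\circ\eps
\qquad\text{and}\qquad
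\chi'\le f_*\iff\chi'\circ f^*\circ\eps\le\eps.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $f:Y\to S$ be a function, and let $\varphi=f^\circ\cdot\eps$ be the $U$-relation with columns $f(y)$. Since these are modules, $\varphi\circ a=\varphi$. From $\widetilde\varphi=(Uf)^\circ\cdot\widetilde\eps$ we get
\[
c(Uf(\fry),f(y))=\bigwedge_{\frx\in UX}\hom\bigl(\widetilde\varphi(\frx,\fry),\varphi(\frx,y)\bigr).
\]
Therefore, for every $U$-relation $b:Y\kto Y$,
\begin{equation}\label{EqKey}
b(\fry,y)\le c(Uf(\fry),f(y))\ \text{ for all }\fry,y
\quad\iff\quad b\circ\varphi\le\varphi.
\end{equation}
We use this equivalence three times. For $f$ the identity of $S$ it reads
\begin{equation}\label{EqCancel}
b\le c\iff b\circ\eps\le\eps.
\end{equation}
Hence $c\circ c\circ\eps\le c\circ\eps\le\eps$, and so $c\circ c\le c$. For a point $f:1\to S$ and $b=e_1^\circ$ the right-hand side of \eqref{EqKey} holds, which gives $e_S^\circ\le c$. Thus $S$ is a space and $\eps$ is a module. For a space $(Y,b)$, \eqref{EqKey} says that $f$ is a map precisely when $\varphi$ is a module, and this is (a).

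Since $f_*\dashv f^*$, the inequalities $\chi\le f^*$ and $\chi'\le f_*$ are equivalent to $f_*\circ\chi\le 1_S$ and $\chi'\circ f^*\le 1_S$ respectively. By \eqref{EqCancel}, these mean $f_*\circ\chi\circ\eps\le\eps$ and $\chi'\circ f^*\circ\eps\le\eps$, and the former is equivalent to $\chi\circ\eps\le f^*\circ\eps$. This proves (b).

Finally, $\psi^*\circ\eps=\psi$ for each point $\psi\in S$. Hence (b) gives $\psi^*\le\omega^*\iff\psi\le\omega$ for $\psi,\omega\in S$, and so $S$ is T$_0$.
\end{proof}

By (a), whether a function into $S$ is a map does not depend on which set $S$ containing its values is used. Consequently, $S$ is a subspace of the space $PX$ of all modules $X\modto 1$.

For an object $(X,\theta)$ of $\kar(\PMod)$, let us call $\varphi:X\modto A$ a \emph{$\theta$-module} if it is a $\Phi$-module and $\varphi\circ\theta=\varphi$. We put
\[
S(X,\theta)=\{\psi:X\modto 1\mid\psi\text{ is a $\theta$-module}\}
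\qquad\text{and}\qquad
\Phi X=S(X,1_X).
\]
Both conditions on a $\theta$-module can be tested on its columns. Hence the bijection in (a) is now one between maps $A\to S(X,\theta)$ and $\theta$-modules $X\modto A$. In particular, $\eps$ is a $\theta$-module. Under this bijection, colimits become composites:

\begin{lemma}\label{LemColim}
Let $d:D\to S(X,\theta)$ be a map and let $\psi:D\modto A$ be a $\Phi$-module. The colimit of $d$ weighted by $\psi$ exists, and it is the unique map $g:A\to S(X,\theta)$ with
\[
g^*\circ\eps=\psi\circ d^*\circ\eps.
\]
\end{lemma}

\begin{proof}
The right-hand side is a $\theta$-module, so there is exactly one such $g$. For every module $\chi:A\modto S(X,\theta)$, cancellation gives
\[
\chi\le g_*\iff\chi\circ g^*\circ\eps\le\eps
\iff\chi\circ\psi\circ d^*\circ\eps\le\eps
\iff\chi\circ\psi\le d_*.\qedhere
\]
\end{proof}

\section{The duality}\label{SecDuality}

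The \emph{Yoneda map} $\yon:L\to\Phi L$, $x\mapsto x^*$, of a space $L$ is the map corresponding to the identity module of $L$. The space $L$ is \emph{$\Phi$-distributive} if there are maps $s:\Phi L\to L$ and $t:L\to\Phi L$ with
\[
t\dashv s\dashv\yon.
\]
The $\Phi$-distributive T$_0$-spaces and the $\Phi$-cocontinuous maps form a category, denoted $\PDTop$ for $\V=\two$ and $\PDApp$ for $\V=[0,\infty]$.

Let $\varphi:(X',\theta')\to(X,\theta)$ be a morphism of $\kar(\PMod)$, and write $\eps$ and $\eps'$ for the evaluations of $S(X,\theta)$ and $S(X',\theta')$. The $\theta'$-module $\eps\circ\varphi$ corresponds to the map
\[
S\varphi:S(X,\theta)\to S(X',\theta'),\quad\psi\mapsto\psi\circ\varphi,
\]
and this makes $S$ a contravariant functor. Each $S\varphi$ is $\Phi$-cocontinuous by Lemma~\ref{LemColim}: if $g^*\circ\eps=\psi\circ d^*\circ\eps$, then
\[
(S\varphi\cdot g)^*\circ\eps'=g^*\circ\eps\circ\varphi
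=\psi\circ d^*\circ\eps\circ\varphi=\psi\circ(S\varphi\cdot d)^*\circ\eps'.
\]
We also need the map $h:X\to S(X,\theta)$ corresponding to the $\theta$-module $\theta$ itself, so that
\[
h^*\circ\eps=\theta\qquad\text{and}\qquad h(x)=x^*\circ\theta.
\]

\begin{proposition}\label{PropDist}
The space $L=S(X,\theta)$ is $\Phi$-distributive.
\end{proposition}

\begin{proof}
Applying $S$ to the morphisms $\eps:(X,\theta)\to(L,1_L)$ and $\theta\circ h^*:(L,1_L)\to(X,\theta)$ yields maps
\[
s:\Phi L\to L,\quad\Psi\mapsto\Psi\circ\eps
\qquad\text{and}\qquad
t:L\to\Phi L,\quad\psi\mapsto\psi\circ h^*.
\]
We have $s\cdot\yon=1=s\cdot t$, since $\psi^*\circ\eps=\psi$ and $\psi\circ h^*\circ\eps=\psi\circ\theta=\psi$. Cancelling $\eps$ from the equations
\[
\Psi\circ\eps=(\Psi\circ\eps)^*\circ\eps
\qquad\text{and}\qquad
\eps\circ h^*\circ\eps=\eps\circ\theta=\eps
\]
gives $\Psi\le(\Psi\circ\eps)^*$ and $\eps\circ h^*\le 1_L$. Hence $1\le\yon\cdot s$ and $t\cdot s\le 1$, and therefore $t\dashv s\dashv\yon$.
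\end{proof}

\begin{proposition}\label{PropFull}
The assignment $\varphi\mapsto S\varphi$ is an order-isomorphism from the morphisms $(X',\theta')\to(X,\theta)$ to the $\Phi$-cocontinuous maps $S(X,\theta)\to S(X',\theta')$.
\end{proposition}

\begin{proof}
It is clearly monotone. It reflects the order, and is thus injective, because $S\varphi(h(x))=x^*\circ\theta\circ\varphi=x^*\circ\varphi$ is the column of $\varphi$ at $x$.

Let $f:S(X,\theta)\to S(X',\theta')$ be $\Phi$-cocontinuous and let $\psi\in S(X,\theta)$. Since $\psi^*\circ\eps=\psi=\psi\circ h^*\circ\eps$, the point $\psi$ is the colimit of $h$ weighted by $\psi$, by Lemma~\ref{LemColim}. Hence $f(\psi)$ is the colimit of $f\cdot h$ weighted by $\psi$, and the same lemma gives
\[
f(\psi)=\psi\circ(f\cdot h)^*\circ\eps'.
\]
So $f=S\varphi$ for the morphism $\varphi=\theta\circ(f\cdot h)^*\circ\eps':(X',\theta')\to(X,\theta)$.
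\end{proof}

\begin{proposition}\label{PropOnto}
Let $L$ be a T$_0$-space with $t\dashv s\dashv\yon$, and let $\theta:L\modto L$ be the $\Phi$-module corresponding to $t$. Then $\theta\circ\theta=\theta$, and $t$ is an isomorphism from $L$ onto $S(L,\theta)$.
\end{proposition}

\begin{proof}
Write $\eps:L\modto\Phi L$ for evaluation. By the definitions of $\yon$ and $\theta$ and by the two adjunctions,
\[
\yon^*\circ\eps=1_L,\qquad t^*\circ\eps=\theta,\qquad s_*=\yon^*,\qquad t_*=s^*.
\]
As $L$ is T$_0$, the map $\yon$ is injective, so the triangle identity $\yon\cdot s\cdot\yon=\yon$ gives $s\cdot\yon=1$. Then $(s\cdot t)_*=\yon^*\circ s^*=(s\cdot\yon)^*=1_L$, and so $s\cdot t=1$.

In the same way $(t\cdot s)_*=s^*\circ\yon^*=(\yon\cdot s)^*$. For every module $\chi:\Phi L\modto\Phi L$, cancellation therefore gives
\[
\chi\le(t\cdot s)_*\iff\chi\circ\eps\le s^*\circ\yon^*\circ\eps=s^*=t_*.
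\]
Thus $t\cdot s$ is the colimit of $t$ weighted by $\eps$, and $(t\cdot s)^*\circ\eps=\eps\circ t^*\circ\eps=\eps\circ\theta$ by Lemma~\ref{LemColim}. Comparing columns, we find
\[
t(s(\psi))=\psi\circ\theta\qquad\text{for all }\psi\in\Phi L.
\]
The columns $t(x)$ of $\theta$ are fixed by $t\cdot s$, whence $\theta\circ\theta=\theta$. Furthermore, $S(L,\theta)$ is the subspace of $\Phi L$ consisting of the fixed points of $t\cdot s$. Since $s\cdot t=1$, the maps $t$ and $s$ restrict to mutually inverse maps between $L$ and this subspace.
\end{proof}

The three propositions say that $S$ takes values in the $\Phi$-distributive T$_0$-spaces, is fully faithful and is essentially surjective. We have proved

\begin{theorem}[\citealp{Hof13a}]\label{ThmMain}
The functor $S$ is an equivalence of ordered categories
\[
\kar(\PMod)^\op\simeq\PDTop
\qquad\text{respectively}\qquad
\kar(\PMod)^\op\simeq\PDApp.
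\]
\end{theorem}

\begin{remark}
In Proposition~\ref{PropFull}, cocontinuity of $f$ was used only for weights of type $X\modto 1$. One therefore obtains the same category if only these weights are required to be preserved.
\end{remark}

\section{Where did the dual space go?}\label{SecDual}

In \citep{Hof13a}, a module $X\modto Y$ is introduced as a map $X^\op\otimes Y\to\V$, and $\Phi X$ as a subspace of the exponential $\V^{X^\op}$. The agreement of the two notions of module goes back to \citep{CH09a}. We include the short verification, so that Theorem~\ref{ThmMain} is visibly the original statement.

For a function $f:Z\to\V$ and $\frz\in UZ$, put $\lim_\frz f=\bigwedge_{W\in\frz}\bigvee_{z\in W}f(z)$. The space structure of $\V$ is such that $f:(Z,c)\to\V$ is a map if and only if $c(\frz,z)\otimes\lim_\frz f\le f(z)$ for all $\frz$ and $z$. For spaces $(X,a)$ and $(Y,b)$, the space $X^\op\otimes Y$ is the set $UX\times Y$ with the structure
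\[
(\frw,(\frx,y))\longmapsto\widetilde a(\frx,m_X(\frX))\otimes b(\fry,y),
\]
where $\frX$ and $\fry$ are the projections of the ultrafilter $\frw$. Taking $Y=1$ gives $X^\op$, and for topological spaces $\otimes$ is the ordinary product.

We use the following familiar description of the extension of a relation $r:X\relto Y$:
\begin{equation}\label{EqLim}
Ur(\frx,\fry)=\bigvee\{\,\lim\nolimits_\frw r\mid\frw\in U(X\times Y)\text{ has projections }\frx,\fry\,\}.
\end{equation}
Here ``$\ge$'' holds because each such $\frw$ contains all $A\times B$ with $A\in\frx$ and $B\in\fry$. Conversely, suppose that $u=Ur(\frx,\fry)$ is not the bottom element. Since $\V$ is a chain, the sets $(A\times B)\cap\{r>v\}$ with $A\in\frx$, $B\in\fry$ and $v<u$ form a base of a proper filter. Any ultrafilter $\frw$ containing them has projections $\frx,\fry$ and satisfies $\lim_\frw r\ge u$.

\begin{proposition}
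A $U$-relation $\varphi:X\kto Y$ between spaces is a module if and only if it is a map $X^\op\otimes Y\to\V$. Consequently, $PX$ is the exponential $\V^{X^\op}$.
\end{proposition}

\begin{proof}
By \eqref{EqLim}, $\varphi$ is a map if and only if
\[
\widetilde a(\frx,m_X(\frX))\otimes U\varphi(\frX,\fry)\otimes b(\fry,y)\le\varphi(\frx,y)
\]
for all $\frx$, $\frX$, $\fry$ and $y$. This says that $b\circ\varphi\circ a=b\cdot U\varphi\cdot m_X^\circ\cdot\widetilde a\le\varphi$. Every module satisfies this inequality. Conversely, it implies both module conditions, since $b\circ\varphi$ and $\varphi\circ a$ lie below $b\circ\varphi\circ a$. Lemma~\ref{LemCancel}(a) for $S=PX$ is now the universal property of $\V^{X^\op}$.
\end{proof}

\section{Two consequences}\label{SecCons}

Two further dualities of \citep{Hof13a} follow at once. A space is \emph{$\Phi$-algebraic} if it is isomorphic to some $\Phi X$. Restricting $S$ to the objects $(X,1_X)$ gives

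\begin{corollary}
$\PMod$ is dually equivalent to the category of $\Phi$-algebraic spaces and $\Phi$-cocontinuous maps.
\end{corollary}

Let $\PRel$ be the full subcategory of $\PMod$ on the discrete spaces $(X,e_X^\circ)$.

\begin{corollary}
If $f_*$ is a $\Phi$-module for every surjective map $f$, then $\kar(\PRel)$ is dually equivalent to $\PDTop$, respectively to $\PDApp$.
\end{corollary}

\begin{proof}
For a space $(X,a)$, the identity function is a surjective map $i:(X,e_X^\circ)\to(X,a)$ with $i_*\circ i^*=a\circ a=1_X$. Hence $\theta\circ i_*$ and $i^*\circ\theta$ are mutually inverse morphisms between $((X,e_X^\circ),i^*\circ\theta\circ i_*)$ and $(X,\theta)$. The full embedding $\kar(\PRel)\to\kar(\PMod)$ is therefore an equivalence, and Theorem~\ref{ThmMain} applies.
\end{proof}

\end{document}
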